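# Spin Relaxation at Symmetry-Enforced Hot Spots in Metals: An Asymptotically Exact Theory and a Collision-Independent Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin relaxation tensor of a centrosymmetric metal is derived from the multiband kinetic equation, with an error bound, for general scattering form factors and any ratio of the spin-orbit gap $2V$ to the scattering rate $\Gamma$. The leading term comes from loops where the Fermi surface cuts the hexagonal zone face, and from points where it crosses a degenerate fourfold or sixfold axis. Both contribute in proportion to $V^2\Gamma/\sqrt{\Gamma^2+4V^2}$. For $\Gamma\gg 2V$ the Elliott relation fails, and the rate saturates at a value set by the band structure alone. This limits the anisotropy of spin relaxation and reopens the problem of Mg and Be.

---

A metallic spintronic device must do its work within the time $T_1$ for which conduction electrons remember their spin [1]. This time is usually taken to be proportional to the momentum lifetime $\tau$. In this Letter we show that the proportionality is lost at the strongest spin hot spots of elemental metals, and we derive the law that replaces it.

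The theory of Elliott [2] and Yafet [3] gives $1/T_1\approx4\langle b^2\rangle/\tau$, where $\langle b^2\rangle$ is the average spin mixing of the Bloch states. Monod and Beuneu [4] found that the temperature-dependent rates of Al, Mg, and Be far exceed atomic estimates. Silsbee and Beuneu [5] pointed to band degeneracies in Al. Fabian and Das Sarma [6] showed that small "hot spots" can dominate $\langle b^2\rangle$, and estimated an enhancement of up to a thousand from the hexagonal zone faces of Mg and Be. Their treatment uses a constant form factor, neglects interference, and does not cover fully mixed states.

Later work proceeded along two lines. Zimmermann *et al.* [7,8] computed $\langle b^2\rangle$ from first principles. They found hot loops on the hexagonal face, hot spots on symmetry axes, and very large anisotropies, which they related to $T_1$ through Elliott's formula. Simon and co-workers [9,10] included lifetime broadening for two bands separated by $\Delta$ and obtained a rate $\propto V^2\Gamma/(\Delta^2+\Gamma^2)$. As Ref. [10] notes, that formula fails at hot spots with $\Delta\lesssim V$. Strong mixing without broadening was studied in Ref. [11], and density-matrix dynamics can now be simulated for individual materials [12]. We know of no closed expression for $T_1$ of a metal that treats strong mixing, broadening, and realistic scattering together.

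Here we ask: how fast can a hot spot relax spin? The answer is Eq. (8). It requires neither a constant form factor nor the neglect of interference, and it includes the fully mixed states.

We set $\hbar=1$ and work in zero magnetic field. Let $\lambda$ be the spin-orbit strength and $\Gamma_0$ the typical scattering rate. Let $W$ stand for the bandwidths and for the gaps that remain open without spin-orbit coupling. Define

$$\eta=\sqrt{\Gamma_0^2+4\lambda^2},\qquad L=\ln(W/\eta),\qquad \epsilon=\lambda L/W. \tag{1}$$

We require $\eta\ll W$ and leave $\lambda/\Gamma_0$ free. The constants implied by $\lesssim$ and $O(\cdot)$ depend on the band structure and on the shape of the scattering amplitudes, but not on $\lambda$ or $\Gamma_0$.

Where two orbital bands touch, we keep both in a fixed patch around the contact and fold in the remote bands perturbatively. Choose a smooth orbital basis that is real under $PT$, the product of inversion and time reversal. The most general $PT$-invariant Hamiltonian is $\bar E({\bf k})+h({\bf k})$, with

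$$h=d_1\tau_1+d_3\tau_3+\tau_2\,{\bf V}\cdot\boldsymbol\sigma,\qquad h^2=\Delta^2/4+V^2. \tag{2}$$

The Pauli matrices $\tau_i$ act on the bands and $\sigma_a$ on the spin. Here $\Delta=2(d_1^2+d_3^2)^{1/2}$ and $V=|{\bf V}|\lesssim\lambda$. We write $v=|\nabla\bar E|$. There are four cases.

(A) Away from contacts one Kramers doublet is kept and $h=0$. This includes gapped zone boundaries.

(B) At a *cone*, $\Delta$ grows linearly in every direction along the Fermi surface.

(C) At an *axis point*, a two-dimensional representation on a fourfold or sixfold axis $z$ crosses the Fermi level. The elementary rotation acts on the orbitals as $e^{i\chi\tau_2}$, up to a phase, with $\chi$ not a multiple of $\pi$. Of the terms in Eq. (2), only $\tau_2\sigma_z$ is then invariant. The rotation by $\pi$ is a scalar in orbital space. Hence $\bar E$, $d_i$, and $V_z$ are even in ${\bf k}_\perp$, while ${\bf V}_\perp$ is odd. To lowest order the touching has the familiar quadratic form

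$$d_3=\beta_1(k_x^2-k_y^2),\qquad d_1=2\beta_2k_xk_y,$$

with $|\beta_1|=|\beta_2|$ on a sixfold axis.

(D) On a *loop*, the Fermi surface cuts the hexagonal face of an hcp metal, where the bands stick together [13,14]. The basal mirror obeys $m_zP=t_cPm_z$, and the lattice translation $t_c$ equals $-1$ on the face. The orbital part of $m_z$ therefore anticommutes with complex conjugation. It is imaginary and squares to one, so it equals $\pm\tau_2$. The only term of Eq. (2) that commutes with the full mirror $\tau_2\sigma_z$ is $\tau_2\sigma_z$ itself. Thus ${\bf V}\parallel z$ on the face and $\Delta\simeq2u|k_z|$, with $k_z$ measured from the face.

For a generic potential and Fermi energy, this list is complete for fcc, bcc, and hcp metals [13]. Isolated points of the zone are then missed. Apart from the hexagonal face, enforced degeneracies occur only on threefold, fourfold, and sixfold axes. Threefold axes and accidental degeneracy lines give cones.

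Let $p$ label points of the Fermi surface, with $m=1$ orbital in case (A) and $m=2$ in a patch. In a patch, $p$ lies on the mean surface $\bar E=E_F$ and represents both sheets. Let $d\mu(p)$ be the density-of-states measure, normalized to one, and put $d\nu=d\mu/m$. At a contact,

$$d\mu=\frac{2\,dS}{(2\pi)^3g_Fv},$$

where $g_F$ is the density of states per spin and unit volume. The $2m\times2m$ distribution $f(p)$ obeys the standard matrix kinetic equation [15],

$$\partial_tf=-\mathcal Af,\qquad \mathcal A=iK+C,\qquad Kf=[h,f],\qquad Cf=\tfrac12\{\hat\Gamma,f\}-Jf, \tag{3}$$

$$Jf(p)=\int d\nu'\sum_\alpha U_\alpha(p,p')f(p')U_\alpha(p,p')^\dagger .$$

The $U_\alpha$ are scattering amplitudes for impurities or quasi-elastic phonons. By the optical theorem,

$$\hat\Gamma(p)=\int d\nu'\sum_\alpha U_\alpha(p,p')U_\alpha(p,p')^\dagger=\int d\nu'\sum_\alpha U_\alpha(p',p)^\dagger U_\alpha(p',p). \tag{4}$$

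Its scalar part $\Gamma={\rm tr}\,\hat\Gamma/2m$ is the local inverse lifetime.

Equation (3) assumes nothing about $V/\Gamma$ or $\Delta/\Gamma$. To see this, take a ladder vertex $\Lambda$ and put $X=G^R(E_F+\omega)\Lambda G^A(E_F)$. Then

$$\omega X-[h,X]+\tfrac i2\{\hat\Gamma,X\}=\Lambda G^A-G^R\Lambda .$$

Integrate over $\bar E$ with the smooth coefficients frozen, which is the usual quasiclassical step. Since $\int d\bar E\,G^{R,A}=\mp i\pi$, the function $f=\int d\bar E\,X/2\pi$ satisfies Eq. (3) once the ladder is closed by $\Lambda=Jf$. Our error bounds refer to Eq. (3).

We use the scalar product $\langle f,f'\rangle=\int d\mu\,{\rm tr}(f^\dagger f')/2m$ with norm $\|f\|$. We also write $|f|^2={\rm tr}(f^\dagger f)/2m$ and $\|f\|_1=\int d\mu\,|f|$. The operator $K$ is self-adjoint, and Eq. (4) gives

$${\rm Re}\langle f,\mathcal Af\rangle={\rm Re}\langle f,Cf\rangle=\tfrac14\iint d\nu\,d\nu'\sum_\alpha{\rm tr}\,Y_\alpha^\dagger Y_\alpha,\qquad Y_\alpha=U_\alpha f(p')-f(p)U_\alpha . \tag{5}$$

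Let $Q$ project onto the orthogonal complement of $1,\sigma_x,\sigma_y,\sigma_z$. We make four assumptions.

1. The contacts are of types (B)–(D) and are generic. That is, $v$, $u$, and $\beta_1\beta_2$ do not vanish, and $V\gtrsim\lambda$ at axis points.
2. The amplitudes are smooth and, on average, respect the space group and time reversal. They satisfy $\sum_\alpha|U_\alpha|^2\lesssim\Gamma_0\lesssim\Gamma$.
3. Their spin dependence is of spin-orbit origin, $\sum_\alpha|[\sigma_a,U_\alpha]|^2\lesssim\Gamma_0\lambda^2/W^2$. This admits both Elliott's admixture of remote bands and Yafet's spin-orbit scattering.
4. Collisions relax everything except charge and spin: ${\rm Re}\langle f,Cf\rangle\ge g\|f\|^2$ for $f=Qf$, with $g\gtrsim\Gamma_0$. This excludes purely small-angle scattering.

The symmetry arguments of cases (C) and (D) apply to $\hat\Gamma$ as well as to $h$. Its $\tau_1$ and $\tau_3$ parts thus vanish at least as fast as $\Delta$, and its spin part is small by assumption 3. In those patches,

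$$|\hat\Gamma-\Gamma|\lesssim\Gamma_0(\Delta+\lambda)/W. \tag{6}$$

We define the relaxation tensor as the uniform pumping rate needed to sustain unit polarization. By assumption 4 there is a unique $f_a=\sigma_a+Qf_a$ with $Q\mathcal Af_a=0$. We set $M_{ba}=\langle\sigma_b,\mathcal Af_a\rangle$. Our result is

$$M_{ab}=\int_{\rm patches} d\mu\,\frac{4\Gamma\,(V^2\delta_{ab}-V_aV_b)}{\Delta^2+4V^2+\Gamma^2}+O(\Gamma_0\epsilon^2), \tag{7}$$

which reduces to

$$\boxed{\;M_{ab}=2\pi\int da\,(\delta_{ab}-n_an_b)\,\frac{V^2\,\Gamma}{\sqrt{\Gamma^2+4V^2}}+O(\Gamma_0\epsilon^2).\;} \tag{8}$$

The integral runs along the loops and sums over the axis points, with the weights $da$ of Eq. (15). The unit vector ${\bf n}$ is the normal of the face or the direction of the axis. The three slow decay rates $1/T_1$ of Eq. (3) are the eigenvalues of the leading term, within the same error.

The leading term has size $\Gamma_0\lambda^2/(\eta W)$. The relative error is therefore $O(L^2\eta/W)$, which tends to zero uniformly in $\lambda/\Gamma_0$.

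The proof of Eq. (7) has three steps. First, we show that collisions almost conserve a uniform spin. Equation (4) gives

$$C\sigma_a=\tfrac12\int d\nu'\sum_\alpha\left(U_\alpha[U_\alpha^\dagger,\sigma_a]+[\sigma_a,U_\alpha]U_\alpha^\dagger\right),$$

and similarly for $C^\dagger$. The real matrix $\langle\sigma_b,C\sigma_a\rangle$ is symmetric by time reversal, so it is determined by Eq. (5). Assumptions 2 and 3 now yield

$$|C\sigma_a|,\ |C^\dagger\sigma_a|\lesssim\Gamma_0\lambda/W,\qquad |\langle\sigma_b,C\sigma_a\rangle|\lesssim\Gamma_0\lambda^2/W^2. \tag{9}$$

Second, we solve the local problem exactly. Define $\phi_a(p)$ by $(\Gamma+iK)\phi_a=iK\sigma_a$, and $\tilde\phi_a$ by the same equation with $K\to-K$. Both vanish outside the patches. Because $h^2$ is a scalar, $K^3=(\Delta^2+4V^2)K$. Also $K\sigma_a=\tau_2[{\bf V}\cdot\boldsymbol\sigma,\sigma_a]$. It follows that

$$\phi_a=\frac{(\Gamma-iK)\,iK\sigma_a}{\Delta^2+4V^2+\Gamma^2},\qquad \tfrac14{\rm tr}(\sigma_b\phi_a)=\frac{4(V^2\delta_{ab}-V_aV_b)}{\Delta^2+4V^2+\Gamma^2}, \tag{10}$$

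and $|\phi_a|^2=\tfrac14{\rm tr}(\sigma_a\phi_a)$. The last expression increases with $V$, so $|\phi_a|\lesssim\lambda/\sqrt{\Delta^2+\eta^2}$.

The measure of the set $\Delta<x$ is $O(x/W)$ in every patch, and $O(x^2/W^2)$ at a cone. Hence

$$\|\phi_a\|_1\lesssim\epsilon,\qquad \|\phi_a\|^2\lesssim\epsilon,\qquad \int_{\rm cones}d\mu\,|\phi_a|^2\lesssim\lambda^2L/W^2\le\epsilon^2. \tag{11}$$

The same bounds hold for $\tilde\phi_a$.

Now put $B=C-\Gamma=\tfrac12\{\hat\Gamma-\Gamma,\cdot\}-J$. The kernel of $J$ is bounded, so $|J\phi_a|\lesssim\Gamma_0\epsilon$ everywhere. In patches (C) and (D), Eq. (6) gives $|\hat\Gamma-\Gamma|\,|\phi_a|\lesssim\Gamma_0\lambda/W$. At cones we use $|\hat\Gamma-\Gamma|\lesssim\Gamma_0$ and the last bound of Eq. (11). Together these give

$$\|B\phi_a\|,\ \|B^\dagger\tilde\phi_b\|\lesssim\Gamma_0\epsilon,\qquad |\langle\tilde\phi_b,B\phi_a\rangle|\lesssim\Gamma_0\epsilon^2 .$$

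The trial functions $F_a=\sigma_a-\phi_a$ and $\tilde F_b=\sigma_b-\tilde\phi_b$ therefore have small residuals:

$$\mathcal AF_a=C\sigma_a-B\phi_a,\qquad \|\mathcal AF_a\|,\ \|\mathcal A^\dagger\tilde F_b\|\lesssim\Gamma_0\epsilon. \tag{12}$$

Their matrix element is

$$\langle\tilde F_b,\mathcal AF_a\rangle=\langle\sigma_b,\Gamma\phi_a\rangle+\langle\sigma_b,C\sigma_a\rangle-\langle\tilde\phi_b,C\sigma_a\rangle-\langle C^\dagger\sigma_b,\phi_a\rangle+\langle\tilde\phi_b,B\phi_a\rangle. \tag{13}$$

The first term is the integral in Eq. (7) and is $O(\Gamma_0\epsilon)$. The other four are $O(\Gamma_0\epsilon^2)$ by the bounds just derived.

Third, we apply the two-sided variational principle. The trial functions are traceless, and their projections on the $\sigma_b$ are $\delta_{ab}+O(\epsilon)$. Replace them by linear combinations whose projections are exactly $\delta_{ab}$. This preserves the bounds in Eq. (12) and changes Eq. (13) by $O(\Gamma_0\epsilon^2)$.

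Let $\tilde f_b$ be the stationary solution for $\mathcal A^\dagger$. The differences $e=F_a-f_a$ and $\tilde e=\tilde F_b-\tilde f_b$ lie in the range of $Q$. Since $Q\mathcal Af_a=Q\mathcal A^\dagger\tilde f_b=0$,

$$\langle\tilde F_b,\mathcal AF_a\rangle=M_{ba}+\langle\tilde e,\mathcal AF_a\rangle. \tag{14}$$

Assumption 4 gives $g\|\tilde e\|^2\le{\rm Re}\langle\tilde e,\mathcal A^\dagger\tilde F_b\rangle$. Thus $\|\tilde e\|\lesssim\epsilon$, and likewise $\|e\|\lesssim\epsilon$. The last term of Eq. (14) is $O(\Gamma_0\epsilon^2)$, which proves Eq. (7).

The tensor $M$ also governs free decay. Set aside the conserved charge and put $\mathcal A_Q=Q\mathcal AQ$. By the Schur complement formula, the eigenvalues of $\mathcal A$ with $|z|\le g/2$ solve $\det[z-M(z)]=0$, where

$$M_{ba}(z)=M_{ba}-z\,\langle Q\tilde f_b,(\mathcal A_Q-z)^{-1}\mathcal A_Q\,Qf_a\rangle .$$

The operator in this expression has norm at most 2. Equation (11) and the bounds on $e,\tilde e$ give $\|Qf_a\|^2,\|Q\tilde f_b\|^2\lesssim\epsilon$. So $M(z)=M+O(|z|\epsilon)$. By Rouché's theorem there are three roots, each $O(\Gamma_0\epsilon)$. They lie within $O(\Gamma_0\epsilon^2)$ of the eigenvalues of the real symmetric leading term.

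It remains to reduce Eq. (7) to Eq. (8). Cones contribute $O(\Gamma_0\epsilon^2)$ by Eq. (11). Near loops and axis points the measure factorizes as $d\mu\simeq da\,d\Delta$. The total weight $\int da$ is thus the zero-gap value of the average density of bands (ADOB) introduced in Ref. [6].

On a loop, $dS=ds\,dk_z$, where $s$ is the arc length, and the two sides of the face together give $dk_z=d\Delta/u$. At an axis point, $\Delta=2k_\perp^2\beta(\theta)$ with $\beta^2=\beta_1^2\cos^22\theta+\beta_2^2\sin^22\theta$, so $dS=d\Delta\,d\theta/4\beta$. Gauss's formula gives $\int_0^{2\pi}d\theta/\beta=2\pi/\bar\beta$, where $\bar\beta$ is the arithmetic-geometric mean of $|\beta_1|$ and $|\beta_2|$. The weights are therefore

$$da=\frac{ds}{4\pi^3g_F\,v\,u}\quad\text{(loop)},\qquad a=\frac1{8\pi^2g_F\,v\,\bar\beta}\quad\text{(axis point)}. \tag{15}$$

We now freeze the smooth quantities at their values on the contact. Near a loop, $\Gamma$, $\Delta/|k_z|$, and the measure change by relative amounts $O(\Delta/W)$, while ${\bf V}$ changes by $O(\lambda\Delta/W)$. Differentiating the integrand of Eq. (7) shows that it changes by at most

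$$O\!\left(\frac{\Gamma_0\lambda}{W}\,\frac{\lambda}{\sqrt{\Delta^2+\eta^2}}\right),$$

whose integral is $O(\Gamma_0\epsilon^2)$.

Near an axis point the same bound holds for the quantities even in ${\bf k}_\perp$. It also holds for the terms quadratic in ${\bf V}_\perp$, since $V_\perp^2\lesssim\lambda^2\Delta/W$ and $V\gtrsim\lambda$. The terms $V_z{\bf V}_\perp$ are odd and integrate to zero.

Finally, extending the $\Delta$ integral to infinity costs $O(\Gamma_0\lambda^2/W^2)$, and

$$\int_0^\infty\frac{4V^2\Gamma\,d\Delta}{\Delta^2+4V^2+\Gamma^2}=\frac{2\pi V^2\Gamma}{\sqrt{\Gamma^2+4V^2}} .$$

This proves Eq. (8).

Table I compares the result with the two earlier approaches. For spin perpendicular to ${\bf n}$, the mixing factor of Ref. [6] is $b^2=(1-\Delta/\sqrt{\Delta^2+4V^2})/2$, and its integral over $\Delta$ is $V$. The true rate per unit weight is Elliott's value multiplied by

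$$\frac{\pi}{4}\left(1+\frac{\Gamma^2}{4V^2}\right)^{-1/2}. \tag{16}$$

Elliott's formula is thus too large even in the clean limit, and by an unbounded factor in the dirty limit.

| Theory | $\Gamma\ll2V$ | $\Gamma\gg2V$ |
|---|---|---|
| Eq. (8) | $\pi V\Gamma$ | $2\pi V^2$ |
| Elliott's formula, as used in Refs. [6–8] | $4V\Gamma$ | $4V\Gamma$ |
| Lorentzian of Ref. [10], integrated here over $\Delta$ | $2\pi V^2$ | $2\pi V^2$ |

*Table I. Relaxation rate per unit weight $da$ of a loop or axis point, for spin perpendicular to ${\bf n}$. Regions (A) and (B) contribute only to the remainder of Eq. (8).*

The leading term increases with $\Gamma$ but never exceeds the ceiling

$$M^{\rm sat}_{ab}=2\pi\int da\,V^2(\delta_{ab}-n_an_b). \tag{17}$$

It approaches this value for $2V\ll\Gamma$, and it dominates the remainder as long as $\Gamma L^2\ll W$. Nothing about the scatterers survives in Eq. (17). It is the golden-rule rate for spin-orbit transitions between two Fermi sheets that meet, and collisions serve only to destroy their coherence. Related effects of band crossings and interband overlap are known for Gilbert damping in ferromagnets [16].

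In this regime the spin diffusion length $\sqrt{DT_1}$ scales as $\tau^{1/2}$, since the diffusion constant $D$ is proportional to $\tau$. The exponent is $1$ in the Elliott-Yafet theory and $0$ in the D'yakonov-Perel' theory [1]. A series of samples with different resistivities can distinguish the three laws.

In a cubic metal, each crossing of a $\Delta_5$ band with the Fermi level gives six axis points. Since $\sum(\delta_{ab}-n_an_b)=4\delta_{ab}$, it contributes

$$\frac1{T_1}=\frac{V^2\,\Gamma}{\pi g_Fv\bar\beta\,\sqrt{\Gamma^2+4V^2}} . \tag{18}$$

For cubic metals, Ref. [6] obtained spin mixing linear in $\lambda$ only with the Fermi level at a special symmetry point. Equation (18) needs no such tuning. The rate is also isotropic, although $\langle b^2\rangle$ depends on the spin direction [7].

Such crossings occur in Pd and in tungsten [17]. The hot spots computed for tungsten [7] appear on just those cube axes that are perpendicular to the spin, as Eq. (8) requires. Spin-orbit coupling is strong in both metals, however, so Eq. (18) is only a guide there.

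We close with the hexagonal metals. All loops and axis points have ${\bf n}$ along the $c$ axis, so Eq. (8) relaxes only the in-plane spin. Compared with an ordinary rate $\Gamma_0\lambda^2/W^2$, the in-plane rate is enhanced by a factor of order $W/\eta$, whereas $\langle b^2\rangle$ is enhanced by $W/\lambda$. The colossal anisotropy of $\langle b^2\rangle$ in light hcp metals [8] therefore carries over to $T_1$ in full only when $\Gamma\lesssim2V$.

The size of the ceiling can be estimated for a free-electron sphere cut by the planes $k_z=\pm G/2$, with $G=2\pi/c$. Equation (15) gives $\int da=k_F/(GE_F)$. For Mg, with $k_F=1.36$ Å$^{-1}$, $c=5.21$ Å, and $E_F=7.1$ eV, this is $0.16$ eV$^{-1}$. The saturated in-plane lifetime is then about $0.7\,{\rm ns}\times(1\,{\rm meV}/V_{\rm rms})^2$.

In Mg and Be, $V$ is at most a few meV, while phonons give a $\Gamma$ of several tens of meV at room temperature and above. The hexagonal faces then add a constant to $1/T_1$, up to a relative correction $2V^2/\Gamma^2$ and the remainder of Eq. (8). The anomaly of Ref. [4] concerns the part of the rate that grows with temperature. At these temperatures, the thousandfold enhancement suggested in Ref. [6] therefore cannot explain it. We have not identified its source, although gapped zone boundaries and cones remain candidates. What the hexagonal faces do produce is an anisotropic, temperature-independent rate that persists in a chemically pure crystal.
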